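\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prop*}{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ppp}{\mathfrak{p}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title[The main existence theorem for quasidegrees]{A short proof of the main existence theorem for quasidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14A10, 13A30, 13B22}
\keywords{Projective completion, degree like function, semidegree, quasidegree}

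\begin{abstract}
We give a short proof of Mondal's main existence theorem: over a suitable multiple of any finitely generated degree like function on an affine variety there is an integral, finitely generated quasidegree, and passing to it creates no new intersections at infinity. The quasidegree is defined directly as a maximum of orders of poles, and its properties are read off from one identity. The proof uses neither Rees' theorem on asymptotic orders nor the structure theorem for quasidegrees, and it takes no limits. We also derive in full the principal application, that every generically finite map of affine varieties is preserved at infinity by the completion attached to some quasidegree.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\kk$ of any characteristic and an irreducible affine variety $X$ over $\kk$, with coordinate ring $A$ and dimension $n$. A \emph{degree like function} $\delta$ on $A$ obeys the rules for the degree of a polynomial, except that for products one asks only for $\delta(gh)\le\delta(g)+\delta(h)$. It is a \emph{semidegree} when equality always holds, and a \emph{quasidegree} when it is the maximum of finitely many semidegrees. To $\delta$ one attaches a graded ring $A^\delta\subseteq A[t,t^{-1}]$ and, under natural hypotheses, a projective completion $X^\delta=\proj A^\delta$ of $X$.

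The main existence theorem of Mondal \cite[Theorem 2.2.9]{M1} says that if $A^\delta$ is finitely generated, then for some $e\geq 1$ there is a finitely generated quasidegree $\eta$ which is integral over $e\delta$. For non-negative $\delta$ it adds that subvarieties of $X$ with no common point at infinity in $X^\delta$ have none in $X^\eta$. The motivation comes from affine Bezout type theorems: it follows that for every polynomial map $f$ on $X$ with finite fibers, some quasidegree gives a completion in which the hypersurfaces $f_i=a_i$ have no common point at infinity for generic $a$ \cite[Corollary 2.2.10]{M1}.

The proof in \cite{M1}, and its later version in \cite{M2}, starts from the limit $\lim_m\delta(h^m)/m$. Rees' theorem on asymptotic orders of ideals shows that the limit has bounded denominators. The same theorem supplies equations of integral dependence over powers of an ideal, which are converted into equations over $A^\delta$. The semidegrees are then recovered by a structure theorem \cite[Theorem 2.2.1]{M1}, through a primary decomposition and a second limit, and a further theorem \cite[Theorem 2.2.7]{M1} shows that they take integer values.

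In this article the semidegrees come first, and all of these steps become unnecessary. Let $v_1,\dots,v_r$ be the orders of vanishing along the components of $t=0$ in the normalization of $A^\delta$, and let $e$ be a common multiple of the $v_i(t)$. We put $\delta_i:=-e\,v_i/v_i(t)$ and $\eta:=\max_i\delta_i$. Then $\eta$ is a quasidegree by definition, and the theorem follows from the identity
\[
v_i(h^et^d)=v_i(t)\,\bigl(d-\delta_i(h)\bigr).
\]
We quote two textbook facts: normalization is finite, and on a normal variety a function without poles is regular. Both are also used in \cite{M1}, the first to obtain finite generation and the second in Theorem 2.2.7.

The ingredients are classical, and our contribution is the direct route from them to the theorem. Taking valuations from the normalization of a graded ring along $t=0$ is the idea behind Rees' own proof of his valuation theorem \cite{R1,R2}; see also \cite[Chapter 10]{SH}. In \cite[Theorem 2.2.7]{M1} such valuations describe the semidegrees of a function already known to be a quasidegree. They also appear, together with the base change $t=s^e$, in the theory of test configurations \cite{BHJ}. For complete $\delta$ in characteristic zero, Jonsson and Wu \cite[Theorem B]{JW} relate $\lim_m\delta(h^m)/m$ to integrally closed completions by means of functions on the Berkovich analytification of $X$. For the application to maps we close up a graph, an idea of Khovanskii recorded in \cite[Theorem 2.5]{M3}.

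Section \ref{sec-filt} fixes notation and constructs the completions needed for the application. The main theorem is proved in section \ref{subsec-main}; its proof uses only sections \ref{subsec-defn} and \ref{subsec-facts}. In section \ref{subsec-prop} we check that $\eta$ is the function constructed in \cite{M1}, and recover the characterization of finitely generated quasidegrees as a consequence. The appendix treats algebras with zero divisors. No result of \cite{M1,M2,M3} is used in any proof.

\section{Filtrations and Completions}\label{sec-filt}

\subsection{Definitions and Preliminaries}\label{subsec-defn}

\begin{defn*}
A \emph{degree like function} on $A$ is a map $\delta:A\setminus\{0\}\to\zz$, extended by $\delta(0):=-\infty$, such that for all $c\in\kk$ and $g,h\in A$,
\[
\delta(c)\le 0,\qquad \delta(g+h)\le\max\{\delta(g),\delta(h)\},\qquad \delta(gh)\le\delta(g)+\delta(h).
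\]
\end{defn*}

These conditions force $\delta(c)=0$ for $c\in\kk\setminus\{0\}$, and $\delta(g+h)=\max\{\delta(g),\delta(h)\}$ when $\delta(g)\ne\delta(h)$. The spaces $F_d:=\{h\in A:\delta(h)\le d\}$ form the \emph{filtration} of $\delta$, and we set
\[
A^\delta:=\bigoplus_{d\in\zz}F_dt^d\subseteq A[t,t^{-1}].
\]
This graded ring contains $t$ but not $t^{-1}$, and $A^\delta[t^{-1}]=A[t,t^{-1}]$. We call $\delta$ \emph{finitely generated} if $A^\delta$ is a finitely generated $\kk$-algebra, \emph{non-negative} if $F_d=0$ for $d<0$, and \emph{complete} if it has both properties and $F_0=\kk$.

For non-negative $\delta$ put $X^\delta:=\proj A^\delta$. The degree zero part of $A^\delta[t^{-1}]$ is $A$, so the open set $t\ne0$ of $X^\delta$ is $X=\spec A$. A prime $\ppp$ of $A$ corresponds to the homogeneous prime $\ppp[t,t^{-1}]\cap A^\delta$. The \emph{points at infinity} are those of $X^\delta\setminus X=V(t)$. When $\delta$ is complete, $X^\delta$ is a projective variety in which $X$ is dense.

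\begin{defn*}
Let $\delta$ and $\eta$ be non-negative degree like functions.
\begin{itemize}
\item $X^\delta$ \emph{preserves the intersection} of closed sets $V_1,\dots,V_m\subseteq X$ \emph{at $\infty$} if their closures in $X^\delta$ have no common point at infinity.
\item $X^\delta$ \emph{preserves a map} $f=(f_1,\dots,f_q):X\to\kk^q$ \emph{at $\infty$} if it preserves at $\infty$ the intersection of the sets $H_j(a):=\{x\in X:f_j(x)=a_j\}$, $1\le j\le q$, for all $a$ in a non-empty open subset of $f(X)$.
\item $\eta$ \emph{preserves the intersections at $\infty$ for $\delta$} if every intersection preserved at $\infty$ by $X^\delta$ is also preserved at $\infty$ by $X^\eta$.
\end{itemize}
\end{defn*}

\subsection{Closures of Graphs}\label{subsec-graph}

Embed $X$ as a closed subvariety of $\kk^N$, with coordinate functions $x_1,\dots,x_N\in A$. For a polynomial map $g=(g_1,\dots,g_q):X\to\kk^q$, let $Z_g$ be the closure of its graph in $\pp^N\times\pp^q$. We write $[u_0:\dots:u_N]$ and $[w_0:\dots:w_q]$ for the coordinates on the two factors, and identify $x\in X$ with $([1:x],[1:g(x)])$. Since the graph is closed in $\kk^N\times\kk^q$,
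\[
X=Z_g\cap\{u_0w_0\ne0\}.
\]

\begin{lemma}\label{graph-lemma}
There is a complete degree like function $\delta$ such that $X^\delta\cong Z_g$ by an isomorphism which is the identity on $X$.
\end{lemma}

\begin{proof}
Put $x_0:=g_0:=1$ and let $L$ be the $\kk$-span of all products $x_ig_j$. It contains $1$ and generates $A$. Hence $\delta(h):=\min\{d\ge0:h\in L^d\}$, where $L^0:=\kk$, defines a complete degree like function, and $A^\delta$ is generated by the elements $x_ig_jt$. A form in the Segre coordinates $z_{ij}=u_iw_j$ vanishes on $Z_g$ if and only if it vanishes on $X$, that is, if and only if the substitution $z_{ij}\mapsto x_ig_jt$ sends it to zero. So $A^\delta$ is the homogeneous coordinate ring of $Z_g$ in the Segre embedding, with $t=z_{00}$.
\end{proof}

The two parts of the next proposition are Theorems 1.3.1 and 1.3.4 of \cite{M1}. The polynomials $p_i$ in the first part are taken from there. The second part is Khovanskii's argument, with $\pp^q$ in place of $(\pp^1)^q$.

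\begin{prop}\label{graph-prop}
\mbox{}
\begin{enumerate}
\item If $V_1,\dots,V_m$ are closed subsets of $X$ with finite intersection, then $X^\delta$ preserves their intersection at $\infty$ for some complete $\delta$.
\item If $f:X\to Y\subseteq\kk^q$ is a dominating map to an affine variety of dimension $n$, then $X^\delta$ preserves $f$ at $\infty$ for some complete $\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{graph-lemma} it suffices to find a suitable $Z_g$.

(1) Let $I_j\subseteq A$ be the ideal of $V_j$. The algebra $A/(I_1+\dots+I_m)$ is finite dimensional over $\kk$. So for each $i$ there is a monic polynomial $p_i$ over $\kk$, of degree $d_i\ge1$, with
\[
p_i(x_i)=g_{i1}+\dots+g_{im},\qquad g_{ij}\in I_j.
\]
Take $g:=(g_{ij})$, and call the coordinates on the second factor $w_0$ and $w_{ij}$. On $Z_g$ we have the bihomogeneous equations
\[
w_0\cdot u_0^{d_i}p_i(u_i/u_0)=u_0^{d_i}(w_{i1}+\dots+w_{im}),\qquad 1\le i\le N.
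\]
At a point common to the closures of the $V_j$ all the $w_{ij}$ vanish, so $w_0\ne0$. If $u_0$ vanished there, the equations would give $u_i=0$ for all $i$, which is impossible. The point therefore lies in $X$.

(2) Take $g:=f$, and let $\Sigma\subseteq\pp^q$ be the projection of $Z_f\setminus X$. It is closed and has dimension less than $n$. Hence $U:=\{a\in Y:[1:a]\notin\Sigma\}$ is open and non-empty, and so it meets the dense subset $f(X)$ of $Y$. On the closure of $H_j(a)$ we have $w_j=a_jw_0$. A point common to these $q$ closures thus projects to $[1:a]$, and for $a\in U$ it lies in $X$.
\end{proof}

\begin{rem}
A linear change of coordinates on $\kk^q$ extends to an automorphism of $\pp^q$. So the same $Z_f$ and $U$ serve for all linear coordinate systems on the target. This stronger form of (2) is obtained in \cite[Section 2]{M3} by a separate construction.
\end{rem}

\section{Existence of Quasidegrees}\label{sec-quasi}

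\subsection{Definitions and Two Facts}\label{subsec-facts}

\begin{defn*}
A \emph{semidegree} is a degree like function $\delta$ with $\delta(gh)=\delta(g)+\delta(h)$ for all $g,h\in A$. A \emph{quasidegree} is the maximum of finitely many semidegrees. A degree like function $\eta$ is \emph{integral} over $\delta$ if $\eta\le\delta$ and the resulting ring extension $A^\delta\subseteq A^\eta$ is integral.
\end{defn*}

Let $R$ be a domain which is finitely generated over $\kk$. Let $B$ be its \emph{normalization}, that is, its integral closure in its field of fractions $Q$.

\begin{fact}[E.~Noether; see {\cite[Corollary 13.13]{E}}]\label{fact-finite}
$B$ is a finite $R$-module. In particular $B$ is a normal noetherian domain.
\end{fact}

\begin{fact}[Krull; see {\cite[Theorems 11.5 and 12.4]{Mat}}]\label{fact-poles}
The localization of $B$ at each height one prime is a discrete valuation ring. Call the corresponding valuations $v:Q\setminus\{0\}\to\zz$ the \emph{valuations of $B$}. A non-zero $u\in Q$ has $v(u)=0$ for all but finitely many of them, and $u\in B$ if and only if $v(u)\ge0$ for all of them.
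\end{fact}

\subsection{The Main Existence Theorem}\label{subsec-main}

\begin{thm}[{Mondal \cite[Theorem 2.2.9]{M1}}]\label{main}
For every finitely generated degree like function $\delta$ on $A$ there are an integer $e\ge1$ and a quasidegree $\eta$ on $A$ such that:
\begin{enumerate}
\item $\eta$ is finitely generated and integral over $e\delta$;
\item if $\delta$ is non-negative, then $\eta$ is non-negative and preserves the intersections at $\infty$ for $\delta$;
\item if $\delta$ is complete, then so is $\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $R:=A^\delta$ and let $B$ be its normalization. The element $t$ is not a unit of $R$, hence not a unit of the integral extension $B$. By Fact \ref{fact-poles}, the valuations of $B$ which are positive on $t$ form a finite non-empty set $\{v_1,\dots,v_r\}$. Choose a positive common multiple $e$ of the integers $v_i(t)$, and define on $A\setminus\{0\}$
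\[
\delta_i(h):=-\frac{e}{v_i(t)}\,v_i(h),\qquad \eta:=\max_{1\le i\le r}\delta_i.
\]
Each $\delta_i$ is a negative integer multiple of a valuation which is trivial on $\kk$. So $\delta_i$ is a semidegree and $\eta$ is a quasidegree. Write $t=s^e$ for a new variable $s$, so that $R$ is a graded subring of $A[s,s^{-1}]$, and form the rings $A^{e\delta}$ and $A^\eta$ in the variable $s$.

\begin{claim*}
Let $h\in A\setminus\{0\}$ and $d\in\zz$. Then $\eta(h)\le d$ if and only if $hs^d$ is integral over $R$.
\end{claim*}

\begin{proof}
The element $hs^d$ is integral over $R$ if and only if its $e$-th power $h^et^d\in R[t^{-1}]$ lies in $B$. A valuation of $B$ other than $v_1,\dots,v_r$ is zero on $t$, hence non-negative on $R[t^{-1}]$. For the remaining ones,
\[
v_i(h^et^d)=e\,v_i(h)+d\,v_i(t)=v_i(t)\,\bigl(d-\delta_i(h)\bigr).
\]
By Fact \ref{fact-poles}, $h^et^d\in B$ if and only if $\delta_i(h)\le d$ for all $i$.
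\end{proof}

(1) The ring $A^{e\delta}$ is spanned by the elements $(ht^{\delta(h)})s^k$ with $h\neq0$ and $k\ge0$, so it equals $R[s]$. It is integral over $R$, since $s^e\in R$. The claim therefore gives $A^{e\delta}\subseteq A^\eta$, that is, $\eta\le e\delta$. The claim also shows that $A^\eta$ is integral over $R$, hence over $A^{e\delta}$. As $A^\eta\subseteq A[s,s^{-1}]=R[s,s^{-1}]$, the ring $A^\eta$ is a submodule of the normalization of the noetherian ring $R[s]$. By Fact \ref{fact-finite} it is a finite $R[s]$-module, and so a finitely generated $\kk$-algebra.

(2) Let $y=hs^d\in A^\eta$. Taking the terms of one degree in an integral equation for $y$ over $R$, we get
\begin{equation}\label{integral}
y^l+c_1y^{l-1}+\dots+c_l=0,\qquad c_k\in R\cap As^{kd}. \tag{$*$}
\end{equation}
Assume $\delta$ is non-negative. If $d<0$, all the $c_k$ vanish and $h=0$. Thus $\eta$ is non-negative.

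If $d>0$, all the $c_k$ lie in the irrelevant ideal $R_+$. Hence a prime of $A^\eta$ which contains $R_+$ contains $A^\eta_+$, and so $P\mapsto P\cap R$ is a well defined continuous map $\pi:X^\eta\to X^\delta$. It is the identity on $X$, because $\ppp[s,s^{-1}]\cap R=\ppp[t,t^{-1}]\cap R$ for every prime $\ppp$ of $A$. It sends $V(s)$ into $V(t)$, because $t=s^e$. Consequently, if the closures of $V_1,\dots,V_m\subseteq X$ in $X^\eta$ share a point $P$ at infinity, then their closures in $X^\delta$ share the point $\pi(P)$ at infinity.

(3) If $\delta$ is complete and $d=0$, then \eqref{integral} shows that $h$ is algebraic over $\kk$. Since $A$ is a domain and $\kk$ is algebraically closed, $h\in\kk$.
\end{proof}

\begin{cor}[{Mondal \cite[Corollary 2.2.10]{M1}}]\label{main-cor}
\mbox{}
\begin{enumerate}
\item If $V_1,\dots,V_m$ are closed subsets of $X$ with finite intersection, then $X^\eta$ preserves their intersection at $\infty$ for some complete quasidegree $\eta$.
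\item If $f:X\to Y\subseteq\kk^q$ is a dominating map to an affine variety of dimension $n$, then $X^\eta$ preserves $f$ at $\infty$ for some complete quasidegree $\eta$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the function $\delta$ of Proposition \ref{graph-prop}.
\end{proof}

Part (2) covers every polynomial map $f:X\to\kk^q$ with finite fibers, on taking for $Y$ the closure of $f(X)$.

\subsection{Properties of the Quasidegree}\label{subsec-prop}

The limit from which \cite{M1} starts now comes out as a consequence.

\begin{prop}\label{limit}
Let $\delta$ be a degree like function and $\eta$ a finitely generated quasidegree which is integral over $e\delta$. Then $\eta\le e\delta\le\eta+c$ for some constant $c$, and
\[
\eta(h)=e\lim_{m\to\infty}\frac{\delta(h^m)}{m}\qquad\text{for all }h\in A\setminus\{0\}.
\]
\end{prop}

\begin{proof}
Form $A^{e\delta}$ and $A^\eta$ in the variable $s$. Then $A^\eta$ is a finite $A^{e\delta}$-submodule of $A^{e\delta}[s^{-1}]$, so $s^cA^\eta\subseteq A^{e\delta}$ for some $c\ge0$. Applied to $hs^{\eta(h)}$, this gives $e\delta(h)\le\eta(h)+c$. Since $\eta(h^m)=m\eta(h)$, we obtain $m\eta(h)\le e\delta(h^m)\le m\eta(h)+c$. Now divide by $m$.
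\end{proof}

The same is true of the finitely generated case of \cite[Theorem 2.2.1]{M1}, the criterion by which that limit is recognized there as a quasidegree. Multiplying by high powers of one element, as below, is a device of \cite{M1}.

\begin{cor}
For a finitely generated degree like function $\delta$ the following are equivalent:
\begin{enumerate}
\item $\delta$ is a quasidegree;
\item $\delta(h^m)=m\delta(h)$ for all $h\in A$ and $m\ge1$;
\item the ideal $tA^\delta$ is radical.
\end{enumerate}
\end{cor}

\begin{proof}
The homogeneous elements of $A^\delta$ outside $tA^\delta$ are the $ht^{\delta(h)}$ with $h\ne0$. Whether a homogeneous ideal is radical can be tested on homogeneous elements, so (2) and (3) are equivalent. Clearly (1) implies (2).

Assume (2). By Theorem \ref{main} and Proposition \ref{limit}, $e\delta=\max_i\delta_i$ for finitely many semidegrees $\delta_i$. Discard the redundant ones. For each remaining $i$ there is then $g\ne0$ with $\delta_i(g)>\delta_j(g)$ for all $j\ne i$. Given $h\ne0$, for large $k$ we have
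\[
\delta_i(h)=e\delta(g^kh)-e\delta(g^k)\in e\zz.
\]
So the functions $\delta_i/e$ are semidegrees, and their maximum is $\delta$.
\end{proof}

\begin{example}
Let $A=\kk[x]$ and $\delta(h)=\lceil\frac32\deg h\rceil$, as in \cite[Example 2.2.6]{M1}. With $y:=xt^2$ and $z:=x^2t^3$, the ring $A^\delta=\kk[t,y,z]$ is the coordinate ring of the normal surface $y^2=tz$. The locus $t=0$ has one component. At its generic point $z$ is a unit and $y$ is a uniformizer, so $v_1(t)=2$ and $v_1(x)=v_1(y/t^2)=-3$. With $e=2$ the construction gives $\eta=3\deg$. By Proposition \ref{limit} no odd $e$ is possible, although $A^\delta$ is already normal.
\end{example}

\section*{Appendix}

The standing assumption of \cite{M1} is only that $A$ is a finitely generated algebra, although the proof given there applies Rees' theorem for domains. We record what happens in that generality. As in \cite{M1}, the given function $\delta$ is integer valued on $A\setminus\{0\}$, while semidegrees may take the value $-\infty$.

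\begin{prop*}
Let $A\ne0$ be any finitely generated $\kk$-algebra and $\delta$ a finitely generated degree like function on $A$. If $A$ is reduced, then assertions \textup{(1)} and \textup{(2)} of Theorem \ref{main} hold, with $\eta$ integer valued. If $A$ is not reduced, no quasidegree satisfies \textup{(1)}.
\end{prop*}

Assertions (1) and (2) make up the whole of \cite[Theorem 2.2.9]{M1}.

\begin{proof}
Suppose $\eta$ satisfies (1). As in Proposition \ref{limit}, $s^cA^\eta\subseteq A^{e\delta}$ for some $c$. Hence $\eta(h)\ge e\delta(h)-c>-\infty$ for $h\ne0$, and $\eta$ is integer valued. Every semidegree equals $-\infty$ on nilpotent elements, so $A$ is reduced.

Conversely, let $A$ be reduced. Then $R=A^\delta$ and $R[s]$ are reduced, and $t$ and $s$ are not zero divisors in them. The integral closure of $R$ in its total ring of fractions is the product $B$ of the normalizations $B_k$ of the domains $R/P_k$, where $P_k$ runs over the finitely many minimal primes of $R$ \cite[Corollary 2.1.13]{SH}. The same description applies to $R[s]$, so Fact \ref{fact-finite} holds for both rings.

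Take as the valuations of $B$ those of all the $B_k$, composed with the projections, with the convention $v(0)=+\infty$. By Fact \ref{fact-poles} for each $B_k$, an element of the total ring of fractions lies in $B$ if and only if all these valuations are non-negative on it. Since $t$ lies in no $P_k$, every $v(t)$ is finite, and only finitely many are non-zero. The formula for $\delta_i$ now defines semidegrees with values in $\zz\cup\{-\infty\}$, and the proofs of the claim and of (1) and (2) apply word for word. In (2), the step from $h^l=0$ to $h=0$ uses only that $A$ is reduced.
\end{proof}

\end{document}
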